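# The reverse isoperimetric inequality by Steiner symmetrisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Ball's theorem that every convex body has an affine image whose isoperimetric quotient is at most that of the regular simplex, and at most that of the cube if the body is symmetric. The affine map is explicit, and the estimate comes from Steiner symmetrisation of a cube or simplex of large dimension. No use is made of John's theorem, the Brascamp–Lieb inequality or mass transport. The corresponding sharp bounds for volume ratios are also obtained.

A.M.S. (2020) Subject Classification: 52A40, 52A20

## §0. Introduction.

A convex body of unit volume can have as much surface area as one pleases, but Ball [B] discovered that any excess over the regular simplex can be removed by an affine map. The object of this paper is to prove his two principal theorems with the tool that Steiner used for the ordinary isoperimetric inequality. (Volume, area and Euclidean length are all written $|\cdot|$.)

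**Theorem 1.** *Let $T$ be a regular simplex in $\mathbb R^n$. Every convex body in $\mathbb R^n$ has an affine image $\widetilde C$ with $|\widetilde C|=|T|$ and $|\partial\widetilde C|\le|\partial T|$.*

**Theorem 2.** *Let $Q$ be a cube in $\mathbb R^n$. Every symmetric convex body in $\mathbb R^n$ has an affine image $\widetilde C$ with $|\widetilde C|=|Q|$ and $|\partial\widetilde C|\le|\partial Q|$.*

Ball combined John's description of the maximal inscribed ellipsoid [J] with the inequality of Brascamp and Lieb [B-L]. The shortest complete proof until now appears to be the one that replaces the latter by Barthe's transport argument [Ba]; see [L-Y-Z₃] or [B-H, §2]. Besides John's theorem, it needs monotone maps onto a Gaussian measure, the Ball–Barthe determinant inequality and a nonlinear change of variables. John's ellipsoid can be traded for the ellipsoid of Lutwak, Yang and Zhang [L-Y-Z₁, L-Y-Z₂], as it will be here. The volume bounds then required, (2) and Proposition 5 below, are due to those authors and to Schuster and Weberndorfer respectively (see [S-W, Theorems 3.1 and 1]). Their proofs still use the whole transport argument.

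Below, all of that analysis is replaced by one geometric statement, Lemma 4. Its symmetrisation step is the convex case of the rearrangement inequality of Rogers [R] and Brascamp, Lieb and Luttinger [B-L-L]. For sets of operators, this step appears with the same proof in Haddad [H, §4.2]. The idea of rearranging in a high Cartesian power comes from [B-L], and the passage to a cone comes from [B].

What seems to be new is the observation that, in the position chosen here, the sharp constants follow from symmetrising a *single convex set*. There are no functions to rearrange, no exponents and no Gaussian optimisation. Once the set has become a ball, the estimate takes one line.

Section 1 contains the proofs of Theorems 1 and 2. Section 2, on which they do not depend, treats volume ratios. Two textbook facts about convex sets are used, and both are proved in the appendix.

## §1. The reverse isoperimetric inequality.

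For the cube, the scale-invariant quotient $|\partial C|/|C|^{(n-1)/n}$ equals $2n$. Put

$$\tau_n=\frac{(n+1)^{(n+1)/2}}{n!}.$$

A regular simplex of inradius 1 has volume $n^{n/2}\tau_n$ and surface area $n$ times as large, so its quotient is $n^{3/2}\tau_n^{1/n}$. These are the two bounds to be reached.

Let $\omega_k$ be the volume of the Euclidean unit ball $B_2^k$, and let $\rho(A)=(|A|/\omega_k)^{1/k}$ be the volume radius of a set $A\subset\mathbb R^k$. The Steiner symmetral of a compact convex set $A$, in the direction of a unit vector $\theta$, is

$$SA=\Big\{y+\frac{s-t}{2}\,\theta:\ y\perp\theta,\ \ y+s\theta\in A,\ \ y+t\theta\in A\Big\}.$$

This operation centres each chord parallel to $\theta$, and it preserves convexity and volume. The two textbook facts are the following.

**(a)** *If $A\subset\mathbb R^m$ is a convex body and $R>\rho(A)$, then finitely many Steiner symmetrisations carry $A$ into $RB_2^m$.*

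**(b)** *If $L$ is compact and convex, then $|L|\le|\frac12(L-L)|$.*

The first lemma selects the affine image. As usual, $C^\circ=\{w:\langle w,x\rangle\le1\text{ for all }x\in C\}$.

**Lemma 3.** *Let $C\subset\mathbb R^n$ be a convex body with $0$ in its interior. After an invertible linear map has been applied to $C$, there is a random vector $a$ in $C^\circ$ with*

$$\mathbb E\,a=0,\qquad \mathbb E\,a\otimes a=I_n,$$

*and moreover $|\partial C|\le n^{3/2}|C|$.*

**Proof.** Let $g$ be the Minkowski gauge of $C$ and put $a=\nabla g(x)$, with $x$ uniformly distributed in $C$. Since $g$ is sublinear, $\langle a,y\rangle\le g(y)$ for all $y$, so $a\in C^\circ$.

The Lipschitz function $(1-g)_+$ has compact support. Hence its gradient integrates to zero, and none of its directional derivatives vanishes almost everywhere. Thus $\mathbb E\,a=0$ and $M=\mathbb E\,a\otimes a$ is positive definite. Replacing $C$ by $M^{1/2}C$ replaces $a$ by $M^{-1/2}a$, and so makes $M=I_n$.

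Finally, by the coarea formula,

$$\frac{|\partial C|}{n}=\int_0^1|\partial(tC)|\,dt=\int_C|\nabla g|=|C|\,\mathbb E|a|\le|C|\,(\mathbb E|a|^2)^{1/2}=\sqrt n\,|C|.\qquad\square$$

(For a polytope whose facets $F_i$ have outer unit normals $u_i$ and distances $h_i$ from $0$, the vector $a$ equals $u_i/h_i$ with probability $h_i|F_i|/(n|C|)$.)

It remains to bound $|C|$. Identify the $m\times d$ matrices with $\mathbb R^{md}$.

**Lemma 4.** *Let $V\subset\mathbb R^d$ be a compact set carrying a random vector $v$ with $\mathbb E\,v\otimes v=I_d$. For a convex body $A\subset\mathbb R^m$, let $W(A)$ be the set of $m\times d$ matrices $X$ with $XV\subset A$. Then*

$$\rho(W(A))\le\rho(A).$$

**Proof.** The set $W(A)$ is closed and convex. If $A\subset RB_2^m$, then $W(A)\subset RB_2^{md}$, because each $X\in W(A)$ satisfies

$$\sum_{i,j}X_{ij}^2=\mathbb E|Xv|^2\le R^2.$$

So by (a) it is enough to show that $|W(A)|\le|W(SA)|$.

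Orthogonal maps of $\mathbb R^m$ act isometrically on the matrices, so the direction of symmetrisation may be taken to be the last coordinate. Fix the matrix $Y$ formed by the first $m-1$ rows. Let $L$ and $L'$ be the sets of last rows that complete $Y$ to a member of $W(A)$ and of $W(SA)$ respectively.

If $x,y\in L$ and $w\in V$, then $(Yw,\langle x,w\rangle)$ and $(Yw,\langle y,w\rangle)$ lie in $A$, so $(Yw,\langle\frac{x-y}2,w\rangle)$ lies in $SA$. Hence $\frac12(L-L)\subset L'$, and $|L|\le|L'|$ by (b). Integration over $Y$ finishes the proof. $\square$

By Stirling's formula, $\omega_k^{1/k}\sim\sqrt{2\pi e/k}$. For fixed $d$ and $m\to\infty$, the lemma therefore gives

$$|W(A)|^{1/m}\le\big(d^{-d/2}+o(1)\big)\,|A|^{d/m},\tag{1}$$

where the $o(1)$ term depends only on $m$ and $d$.

**Proof of Theorem 2.** Centre the body $C$ at $0$ and apply Lemma 3. Take $d=n$, $V=C^\circ$ and $A=[-1,1]^m$. Every matrix whose rows lie in $C$ belongs to $W(A)$, so $|C|^m\le|W(A)|$. Letting $m\to\infty$ in (1) gives

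$$|C|\le2^nn^{-n/2}.\tag{2}$$

Consequently $|\partial C|/|C|^{(n-1)/n}\le n^{3/2}|C|^{1/n}\le2n$. $\square$

For Theorem 1, the rows are taken from a cone over $C$, and $A$ is a simplex.

**Proposition 5.** *Let $C\subset\mathbb R^n$ be a convex body with centroid $0$. If $C^\circ$ carries a random vector $a$ with $\mathbb E\,a=0$ and $\mathbb E\,a\otimes a=I_n$, then $|C|\le\tau_n$.*

**Proof.** Let $d=n+1$, and in $\mathbb R^d=\mathbb R^n\times\mathbb R$ put

$$V=(-C^\circ)\times\{1\},\qquad\Gamma=\{(y,r):\ r\ge0,\ y\in rC\}.$$

The random vector $v=(-a,1)\in V$ satisfies $\mathbb E\,v\otimes v=I_d$, so (1) applies. Also $\langle z,w\rangle\ge0$ for all $z\in\Gamma$ and $w\in V$. Set

$$D=\int_\Gamma e^{-r}\,dy\,dr=n!\,|C|.$$

Since $C$ has centroid $0$, the probability density $e^{-r}/D$ on $\Gamma$ has mean $(0,d)$.

Fix $\varepsilon>0$. Let $G$ be the set of $m\times d$ matrices whose rows lie in $\Gamma$ and whose average row $\bar z=(\bar y,\bar r)$ satisfies

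$$\bar r\ge d-\varepsilon,\qquad\langle\bar z,w\rangle\le d+\varepsilon\quad\text{for all }w\in V.$$

As $V$ is bounded, these inequalities hold whenever $\bar z$ is close enough to $(0,d)$. By the weak law of large numbers, for all large $m$,

$$\frac12\le\int_GD^{-m}e^{-m\bar r}\le\big(De^{d-\varepsilon}\big)^{-m}|G|.$$

On the other hand, $G\subset W(A)$ for the simplex

$$A=\Big\{t\in[0,\infty)^m:\ \sum_jt_j\le m(d+\varepsilon)\Big\},\qquad|A|=\frac{m^m(d+\varepsilon)^m}{m!}\le e^m(d+\varepsilon)^m.$$

Letting $m\to\infty$ in (1) gives

$$De^{d-\varepsilon}\le d^{-d/2}e^d(d+\varepsilon)^d.$$

As $\varepsilon\to0$ this becomes $n!\,|C|\le d^{d/2}$. $\square$

**Proof of Theorem 1.** Move the centroid of the body $C$ to $0$ and apply Lemma 3. The linear map leaves the centroid at $0$, so Proposition 5 gives

$$\frac{|\partial C|}{|C|^{(n-1)/n}}\le n^{3/2}|C|^{1/n}\le n^{3/2}\tau_n^{1/n}.\qquad\square$$

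**Remark.** Because of the limit in $m$, the argument does not show that the extremal bodies are unique. Uniqueness is not part of Ball's theorems; it was proved later by Barthe [Ba].

## §2. Volume ratios.

Ball deduced Theorems 1 and 2 from the following estimates, whose right-hand sides are the values for the regular simplex and the cube with their inscribed balls. These too follow from Lemma 4, with a different choice of $a$. The choice is borrowed from the theory of optimal designs [K-W, T].

**Theorem 6.** *Every convex body $C\subset\mathbb R^n$ contains an ellipsoid $\mathcal E$ with $|C|/|\mathcal E|\le n^{n/2}\tau_n/\omega_n$. If $C$ is symmetric, it contains one with $|C|/|\mathcal E|\le2^n/\omega_n$.*

**Proof.** Put the centroid at $0$. By compactness, there is a random vector $a$ in $C^\circ$ whose covariance matrix has the largest possible determinant. This determinant is positive, so after a linear map the covariance is $I_n$. Let $b=\mathbb E\,a$.

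Mixing the law of $a$ with a point mass of weight $t$ at $w\in C^\circ$ produces the covariance $(1-t)\big(I_n+t(w-b)\otimes(w-b)\big)$. Hence

$$(1-t)^n\big(1+t|w-b|^2\big)\le1\qquad(0\le t\le1),$$

and letting $t\to0$ gives $|w-b|\le\sqrt n$. So $C^\circ\subset b+\sqrt nB_2^n$, and by polarity

$$C\supset\mathcal E=\{x:\ \langle b,x\rangle+\sqrt n\,|x|\le1\}.$$

Since $0$ is interior to $C^\circ$, the number $\beta=1-|b|^2/n$ lies in $(0,1]$. Thus $\mathcal E$ is an ellipsoid, with one semi-axis $n^{-1/2}\beta^{-1}$ and the others $n^{-1/2}\beta^{-1/2}$. In particular $|\mathcal E|\ge n^{-n/2}\omega_n$.

The bound $|C|\le\tau_n$ holds even if $b\ne0$. Indeed, the shear $\Phi(y,r)=(y+rb,r)$ sends $(-a,1)$ to $(b-a,1)$, whose second moment matrix is $I_{n+1}$. The map $X\mapsto X\Phi^{-1}$ preserves volume, so (1) for $\Phi V$ implies (1) for $V=(-C^\circ)\times\{1\}$. The proof of Proposition 5 then applies unchanged, and the first assertion follows.

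If $C$ is symmetric, multiplying $a$ by an independent random sign changes its covariance to $I_n+b\otimes b$. Maximality forces $b=0$, so the proof of (2) applies and gives the second assertion. $\square$

## Appendix.

Here are proofs of the two classical facts used in Section 1. Fact (a) is part of the sphericity theorem of Gross (see [G, Theorem 9.1]), and its proof is a version of the usual covering argument. Fact (b) is a case of the Brunn–Minkowski inequality, and its proof imitates the usual one for the isodiametric inequality. Note that symmetrisation respects inclusions, commutes with dilations and fixes balls centred at $0$.

**Proof of (a).** Write $B=B_2^m$ and $\rho=\rho(A)$. Let $R_0$ be the infimum of those $R$ for which $A$ can be carried into $RB$, and suppose that $R_0>\rho$. The truncated ball $P=R_0B\cap\{x_1\le\rho\}$ misses an open cap $U$ of the sphere $\partial(R_0B)$.

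If a symmetral of a compact convex subset of $R_0B$ contains a point $p$ of this sphere, then the subset itself contains the whole chord of $R_0B$ joining $p$ to its mirror image. So whatever part of the sphere is missed before a symmetrisation is missed afterwards, together with its mirror image. The sphere is covered by $U$ and finitely many of its mirror images. Hence finitely many symmetrisations carry $P$ into $\lambda R_0B$ for some $\lambda<1$.

Choose $1<s<1/\lambda$ and carry $A$ to a body $A'\subset sR_0B$. Since $|A'|=|\rho B|$, the support function of $A'$ is at most $\rho$ at some unit vector. So $A'$ lies in an orthogonal image of $sP$, and can be carried into $s\lambda R_0B$. This contradicts the definition of $R_0$. $\square$

**Proof of (b).** If $L$ and $M$ are compact and convex with $L-L\subset M$, then $SL-SL\subset SM$. This is because chords of $L$ of lengths $\ell$ and $\ell'$, over $y$ and $y'$, yield a chord of $M$ of length at least $\ell+\ell'$ over $y-y'$.

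Start with $M=L-L$ and symmetrise both sets in each coordinate direction in turn, obtaining $L^*$ and $M^*$. Each step retains the reflection symmetries already produced, so $L^*=-L^*$. Then $2L^*=L^*-L^*\subset M^*$, and therefore $|2L|\le|L-L|$. $\square$
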